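\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Successive determination of convex bodies by three X-rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interactive form of Hammer's X-ray problem, in which each direction may be chosen after the earlier X-rays have been seen. Four X-rays are known to suffice for planar convex bodies, and three for convex polygons. We prove that three suffice for all planar convex bodies, and this number is optimal. The first two directions are arbitrary, and the third can be taken as close to the first as one wishes.
\end{abstract}

\maketitle

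\section{Introduction}

One of the oldest questions of Geometric Tomography is due to Hammer \cite{H}, who asked how many X-ray pictures are needed to reconstruct a convex body. For parallel X-rays in directions fixed in advance, the answer in the plane is four. Gardner and McMullen \cite{GM} showed that certain sets of four directions distinguish any two planar convex bodies, while no set of three does. At the other extreme, Giering \cite{Gi} proved that for a given planar convex body $K$ there are three directions, depending on $K$, in which no other convex body has the same X-rays.

Between these lies the situation where the body is unknown, but each direction may be selected after looking at the previous pictures. This is called successive determination. Edelsbrunner and Skiena \cite{ES} showed that three X-rays are then enough for convex polygons, and Gardner and Gritzmann \cite{GG} studied polytopes in higher dimensions; see also \cite[Chapters 1 and 2]{Ga}. For general planar convex bodies, to our knowledge, the best bound has been the four of \cite{GM}, and the following question has remained open.

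\begin{prob}\label{P1}
Can planar convex bodies be successively determined by three X-rays?
\end{prob}

We show that they can, with no regularity assumptions. In fact we give a positive answer to a stronger question.

\begin{prob}\label{P2}
Let $\F$ be the family of all planar convex bodies with given X-rays in two given directions. Is there a third direction in which no two members of $\F$ have the same X-ray?
\end{prob}

Giering's theorem does not apply, since its directions depend on the body. Neither does a counting argument, since $\F$ can be uncountable. For example, take infinitely many disjoint caps of a centered disk in the first quadrant. For each of them, remove either the cap and its antipode, or their mirror images in a coordinate axis. All resulting bodies have the same horizontal and vertical X-rays.

Our method shares the iteration of chord maps with the work of Yaskin and Zhang \cite{YZ} on non-central sections, which builds on that of Falconer \cite{F} and Gardner \cite{Ga1}. They compose two chord maps and follow an orbit, along which a certain measure is almost preserved, with summable errors. We do something similar for two nearly parallel directions. The almost preserved measure is $dy/g(y)$, where $g$ is the first X-ray, and the errors are summable because the total curvature is finite. In \cite{YZ} the orbits run into a common tangent. Here they close up and produce a rational rotation number. We show that, up to very small errors, this number depends only on the direction and on one of two possible tilts of the body. Directions at which it cannot be rational are then found by nested intervals, as in Schmidt's games \cite{S}. We also use the polygons of \cite{GM} and a distortion argument of Denjoy \cite{D}.

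\section{Definitions and preliminaries}

A {\it convex body} is a compact convex set with non-empty interior. The {\it X-ray} of $K\subset\R^2$ in the direction $u$ assigns to each line parallel to $u$ the length of its intersection with $K$. Convex bodies are {\it successively determined} by $n$ X-rays if there is a rule for choosing $n$ directions, each depending only on the X-rays in the earlier ones, such that the $n$ X-rays always distinguish the body from all other convex bodies.

Equality of X-rays is affinely invariant. So we let $\F$ be a non-empty family consisting of all convex bodies whose vertical chords have given lengths $f(x)$, $x\in[x_-,x_+]$, and whose horizontal chords have given lengths $g(y)$, $y\in[y_-,y_+]$. The functions $f$ and $g$ are continuous and concave. The members of $\F$ have the same area and the same centroid, which we take as the origin. By Blaschke's selection theorem $\F$ is compact, so all its members contain a fixed disk centered at the origin.

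The ordinate of a point is called its {\it level}, and levels in $(y_-,y_+)$ are {\it inner}. The {\it left} and {\it right parts} of the boundary of a body are the graphs $x=x_L(y)$ and $x=x_R(y)$. Its {\it lower} and {\it upper parts} are the graphs $y=y^-(x)$ and $y=y^+(x)$. These functions are Lipschitz on compact subsets of the open intervals, uniformly over $\F$. The {\it curvature} of a convex arc is the total turning of its supporting lines. The {\it sector} of a small set is the smallest convex cone with apex at the origin containing it.

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Implied constants never depend on the slopes $t,\tilde t$ introduced below.

Let $K\ne K'$ belong to $\F$. A {\it lens} is a component of $(\operatorname{int}K)\setminus K'$ or of $(\operatorname{int}K')\setminus K$. Lenses correspond to the maximal arcs of the circle on which the radial functions differ. Thus each lens is bounded by an arc of $\partial K$ and an arc of $\partial K'$ with the same two endpoints. The next lemma is essentially in \cite{GM}.

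\begin{lem}\label{lens}
The centroid of each lens is strictly separated by a line from the other centroids. If $K$ and $K'$ have the same X-ray in a direction $u$, then the lenses split into pairs, one lens in $K$ and one in $K'$, with the following properties. A line parallel to $u$ that meets a lens also meets its partner, always in the same order, and meets no other lens. Partners have equal areas, and their centroids lie on a line parallel to $u$.
\end{lem}

\begin{proof}
The line through the endpoints of a lens separates its two arcs from the rest of $\partial K$ and $\partial K'$. This gives the first claim. If a line parallel to $u$ cuts $\operatorname{int}K$ and $\operatorname{int}K'$ in different intervals, then these have equal lengths, so their two differences are intervals of equal length. Such lines form an open set, and over each of its components the two differences sweep out two lenses. Fubini's theorem gives the rest.
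\end{proof}

Suppose that $K$ and $K'$ have the same X-rays in three directions. Start with one lens and apply the three pairings repeatedly. We get finitely many lenses, since all have the same area. Their centroids are the vertices of a convex polygon $P$, which we regard as a closed curve; we call them the {\it lenses of $P$}. Each pairing matches the vertices by parallel chords. Hence it reverses their cyclic order and flips two opposite sides of $P$.

\section{Main results: two nearly parallel directions}

\begin{thm}\label{main}
Planar convex bodies can be successively determined by three X-rays, but not by two.
\end{thm}

We deduce this from the solution of Problem \ref{P2}. Call $t\ne0$ a {\it bad slope} if two different members of $\F$ have the same X-ray in the direction $(1,t)$.

\begin{thm}\label{good}
For every $t_0>0$, the slopes in $(0,t_0)$ that are not bad form a set of Hausdorff dimension $1$.
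\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The horizontal and vertical X-rays determine $\F$, and Theorem \ref{good} supplies the third direction.

Now consider a rule with two directions $u_1,u_2$, and let the first X-ray be that of a disk. This fixes $u_2$. Shear the disk along $u_1$ into an ellipse for which $u_1$ and $u_2$ are not conjugate. In coordinates with axes along $u_1,u_2$ through its center, the map $(x,y)\mapsto(-x,y)$ gives a different ellipse with the same two X-rays.
\end{proof}

Theorem \ref{good} is proved in Section \ref{third}. For each bad slope $t$, fix two bodies $K_t\neq K_t'$ as in the definition, and a polygon $P_t$ for the directions $(1,0)$, $(0,1)$, $(1,t)$. We first describe them as $t\to0$.

\begin{lem}\label{dense}
Suppose that $K_t\to K_*$ along a sequence of bad slopes $t\to0$. Then $K_t'\to K_*$, $P_t\to\partial K_*$, and the diameters of the lenses of $P_t$ tend to zero. Moreover, $f$ is strictly concave, and
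$$\max f<y_+-y_-,\qquad f(x_\pm)=g(y_\pm)=0.$$
\end{lem}

\begin{proof}
{\it Step 1.} The composition of the horizontal and the sloped pairings is a non-trivial cyclic shift of the vertices, and it changes levels by $O(t)$. Hence consecutive levels of vertices differ by $O(t)$.

We claim that the lowest level is $y_-+O(t)$. Let $t>0$, the other case being symmetric. Take a point $z$ in the lens of the right endpoint of the bottom side, say with $z\notin K'_t$. The horizontal partner of this lens lies to its left. Its sloped partner is higher, and so lies to its right. Thus $K_t'$ contains points $z-\alpha(1,0)$ and $z+\alpha'(1,t)$ with $\alpha,\alpha'>0$. If the lowest point of $K_t'$ were below the line of slope $t$ through $z$, then $z$ would lie in the triangle spanned by these three points. Since $z\notin K_t'$, the level of $z$ is at most $y_-+t(x_+-x_-)$. Similarly, the highest level is $y_++O(t)$.

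By Lemma \ref{lens}, each lens of $P_t$ now has height $O(t)$. At the ends of its range of levels, the chords of $K_t$ and $K_t'$ coincide, provided these levels are inner. Hence $K'_t\to K_*$, and the lenses of $P_t$ accumulate at both ends of every inner horizontal chord of $K_*$. In particular, $P_t\to\partial K_*$.

{\it Step 2.} Suppose that $f(x_0)=y_+-y_-$. Then $K_t$ and $K_t'$ both contain $\{x_0\}\times[y_-,y_+]$. Horizontal partners lie on opposite sides of this segment, and vertical partners lie on the same side. So the vertical pairing matches the $i$th lowest level with the $i$th highest, and the four vertices at these levels form a rectangle. By convexity, $P_t$ lies in the union of the vertical and horizontal strips spanned by it.

Pass to the limit. The matching reverses order, so at most one level gives a degenerate rectangle. Hence a dense set of horizontal chords of $K_*$ are sides of non-degenerate rectangles $V\cap H\subset K_*$, where $V,H$ are a vertical and a horizontal strip with $K_*\subset V\cup H$. For every $K\in\F$, the areas satisfy
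$$|K\cap V\cap H|\ge|K\cap V|+|K\cap H|-|K|=|K_*\cap V|+|K_*\cap H|-|K_*|=|V\cap H|.$$
So $K\supset K_*$, and $\F=\{K_*\}$. This contradicts $K_t\ne K_t'$.

{\it Step 3.} If $f(x_+)>0$ or $f(x_-)>0$, then $K_t$ and $K_t'$ share a fixed vertical boundary segment for small $t$. There are no lenses at its levels, contrary to Step 1. If $g(y_+)>0$, they share a horizontal top segment over a fixed interval $I$, and no lens meets $I\times\R$. But the lower part of $\partial K_*$ over $I$ is at inner levels by Step 2, so lenses accumulate on it. The case $g(y_-)>0$ is the same.

If $f$ is affine on an interval $I$, then all the boundaries are straight over $I$, so at most four lenses meet $I\times\R$. By Step 2, one of the two segments of $\partial K_*$ over $I$ is not horizontal, and Step 1 is again contradicted. Finally, the lenses have small diameters because they have small heights and $\partial K_*$ has no horizontal segments.
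\end{proof}

A bad slope is of the {\it first kind} if the midpoint of the top side of $P_t$ is not to the right of the midpoint of its bottom side. Otherwise it is of the {\it second kind}. The reflection $x\mapsto-x$ turns slopes of the second kind into slopes of the first kind, of the opposite sign, for the reflected family.

Until the proof of Theorem \ref{good}, let $T$ be the set of bad slopes of the first kind having one fixed sign. We assume that $T$ accumulates at $0$, and we consider only small $t\in T$. The index $t$ is usually omitted.

\begin{lem}\label{limit}
The polygon $P$ has a periodic parametrization $P(s)=(X(s),Y(s))$, linear on each side, in which all sides have the same parameter length $h$, with the following properties. We have $t\in2h\Z$, and there are $\beta\in\R$ and a positive $d\in2h\Z$ such that, with $\bar s=2\beta-s$,
\begin{gather}
P(\bar s)=(X(s+d),Y(s)),\label{hv}\\
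Y(s+t)-Y(s)=t\,\big(X(s+t)-X(s+d)\big).\label{sl}
\end{gather}
As $t\to0$ in $T$, the bodies $K_t,K_t'$ tend to a body $K_*$, $d\to d_*>0$, and $(X,Y)\to(X_*,Y_*)$ locally uniformly on $\R$. Let $Z=\{s:Y_*(s)=y_\pm\}$, which may be empty.
\begin{enumerate}
\item[(a)] Distinct points of $Z$ are more than $d_*$ apart, and
$$Y_*'(s)=X_*(s)-X_*(s+d_*)=\pm g(Y_*(s)),\quad |Y_*(s)-Y_*(s-d_*)|=f(X_*(s)).$$
\item[(b)] $X_*$ is locally Lipschitz, $X_*'\ne0$ a.e., and $X_*\ne x_\pm$ on $Z$.
\item[(c)] Let $x_0$ be the maximum point of $f$. Then $f'(x_0)=0$, and $K_*$ has no corner at the ends of its vertical chord at $x_0$. Each component of $\R\setminus Z$ contains exactly one $s$ with $X_*(s)=x_0$, and $s-d_*$ lies in the same component.
\end{enumerate}
\end{lem}

We call the parameter {\it time}. Note that $P(\bar s)$ is the horizontal partner of $P(s)$, and $P(\overline{s-d})=(X(s),Y(s-d))$ is its vertical partner.

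\begin{proof}
We work along a subsequence on which $K_t\to K_*$, and check at the end that the limits do not depend on it.

{\it Step 1.} Parametrize $P$ counterclockwise, with $P(0)$ at level $0$ on the right part. Let $\beta<0<\beta'$ be the nearest times of the midpoints of the bottom and top sides. The horizontal pairing is $s\mapsto\bar s$, and the sloped one is $s\mapsto\bar s+\delta$ for some $\delta\in2h\Z$. The line of slope $t$ through $P(\bar 0)$ meets the right part near $P(0)$. So we can take $\delta\in(\beta,\beta')$ of the same sign as $t$. Rescale time so that $\delta=t$. Then
$$Y(s+t)-Y(s)=t(X(s+t)-X(\bar s)).$$
On the right part, at levels in a compact inner range, this equals $t(g(Y(s))+o(1))$. Put $U(y)=\int_0^y dv/g(v)$ and $J=(U(y_-),U(y_+))$. It follows that, locally uniformly on $J$, we have $Y\to Y_*=U^{-1}$, $X(s)\to x_R(Y_*(s))$ and $X(\bar s)\to x_L(Y_*(s))$. Here and below in this proof, $x_L,x_R,y^\pm$ refer to $K_*$.

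{\it Step 2.} By Lemma \ref{dense}, $K_*$ has a single top point and a single bottom point. Their abscissae $x_T,x_B$ differ, and $x_T<x_B$ since our slopes are of the first kind. For $x\in(x_T,x_B)$, the vertical chord at $x$ joins the left part to the right part at inner levels. The corresponding chord of $P$ joins $P(\bar s')$ to $P(s'')$, where $\beta<s'<s''<\beta'$. So the vertical pairing is $s\mapsto\bar s+d$, where $d=s''-s'$ does not depend on $x$. This gives (\ref{hv}) and (\ref{sl}). Moreover $d\to d_*$, where
\begin{equation}\label{U}
U(y^+(x))-U(y^-(x))=d_*,\qquad x_T<x<x_B.
\end{equation}
In particular, $0<d_*<|J|$.

{\it Step 3.} Let $x\downarrow x_T$ in (\ref{U}). If $x_T=x_-$, then both $y^\pm(x)$ tend to $y_+$, and therefore $U(y_+)=\infty$.

Otherwise $y^-(x_T)$ is an inner level, and $z=U(y_+)$ is finite. For $s$ near $z$,
$$X(s)=X(\overline{s-d})\to x_L(Y_*(s-d_*)).$$
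This limit is decreasing and bi-Lipschitz near $z$, and equals $x_T$ at $z$. If $\beta'$ stayed above some $z'>z$ along a subsequence, then $P(s)$ would tend to the top point for all $s\in(z,z')$, which is impossible. So $\beta'\to z$, and the convergence extends across $z$ by the reflection $s\mapsto2\beta'-s$.

The lower end of $J$ is treated in the same way. Thus we have convergence on $\R$, and the components of $\R\setminus Z$ are $J$ and its successive reflections in finite endpoints. Statements (a) and (b) follow.

{\it Step 4.} The function $f$ increases on $[x_-,x_T]$. If $x_T>x_-$, then $K_*$ has a horizontal tangent at the top, because $Y_*'(z)=0$ and $X_*$ is bi-Lipschitz near $z$. So the right derivative of $f$ at $x_T$ is positive. Arguing similarly at $x_B$, we get $x_T<x_0<x_B$.

Hence there is exactly one $s_0\in J$ with $X_*(s_0)=x_0$, and $s_0-d_*\in J$. Near $s_0$ the function $X_*$ is bi-Lipschitz, while $f(X_*(s))=Y_*(s)-Y_*(s-d_*)$ is $C^1$ with a maximum at $s_0$. So $f'(x_0)=0$, which also excludes corners. By reflection, (c) holds in all components.

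It remains to identify the limits. On $J$ the function $Y_*$ is determined by $g$. The supremum of $Y_*(s)-Y_*(s-d_*)$ over $s,s-d_*\in J$ equals $\max f$, and it increases strictly with $d_*$. So $d_*$ is determined, and so is $s_0$, the unique point where the supremum is attained. On $J$ we have $X_*>x_0$ before $s_0$ and $X_*<x_0$ after it, so (a) determines $X_*$. Together with $g$, this determines $K_*$.
\end{proof}

\section{Main results: the choice of the third direction}\label{third}

We keep the notation of Lemma \ref{limit}, and put $s_1=s_0-d_*$. The {\it rotation number} $R=d/t$ is rational. Write $|R|=p/q$ in lowest terms, and let $e=|t|/q$. Then $d=pe$ and $e\ge2h$. Let $\hat X,\hat Y$ be the piecewise linear functions that interpolate $X,Y$ on $e\Z$. They also satisfy (\ref{sl}), and have the same limits.

Let $D(s)$ be the diameter of the arc $P([s-5e,s+5e])$. Let $\kappa(s)$ be the sum of the curvatures of $\partial K_t$ and $\partial K_t'$ within its sector, and put $w(s)=D(s)\kappa(s)$. Below, ``away from'' means at a fixed positive distance from.

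\begin{lem}\label{err}
The following hold for $s$ in a fixed bounded interval.
\begin{enumerate}
\item[(i)] Away from $Z$, $\hat X(s)-\hat X(s+d)=\pm g(\hat Y(s))+O(w(s)+w(\bar s))$, with the sign of $Y_*'(s)$.
\item[(ii)] The point $(\hat X(s),|\hat Y(s)-\hat Y(s-d)|)$ is within $O(w(s)+w(\overline{s-d}))$ of the graph of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The sector of a lens lies between the two neighboring vertices of $P$. So $(\hat X(s),\hat Y(s))$ is in the convex hull of several consecutive lenses of $P$ contained in the sector that defines $\kappa(s)$. Let $A,B\in\partial K_t\cap\partial K_t'$ be their outer endpoints. Then $|AB|\lesssim D(s)$, and both arcs from $A$ to $B$ are within $O(w(s))$ of the segment $AB$. Hence $(\hat X(s),\hat Y(s))$ is within $O(w(s))$ of its radial projection onto $\partial K_t$. By (\ref{hv}), the same holds for $(\hat X(s+d),\hat Y(s))$ with $w(\bar s)$. This proves (i), and also (ii) when $\hat X(s)$ is away from $x_\pm$.

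Let $X_*(s)$ be close to $x_+$, say. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the radial projections of $(\hat X(s),\hat Y(s))$ and $(\hat X(s),\hat Y(s-d))$. They lie on the right part at inner levels, so $f(\min(x_1,x_2))\ge|y_1-y_2|$. It suffices to find $x'$, within the allowed error of $\hat X(s)$, such that $f(x')\le|y_1-y_2|$.

Let $\gamma$ be the time, close to $s$, of the midpoint of the rightmost side of $P$. The vertical line along this side cuts $\partial K_t$ at two points of the closures of the lenses of its endpoints. So the rightmost point of $K_t$ lies in the sector of the union of these two lenses. If $|s-\gamma|\ge2e$, our two projections lie on opposite sides of that point, and we take $x'=\max(x_1,x_2)$. If $|s-\gamma|<2e$, the arc of $\partial K_t$ in the sector defining $\kappa(s)$ has a vertical supporting line. Then $x_+-x_1\lesssim w(s)$, and we take $x'=x_+$.
\end{proof}

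Fix an interval $\Omega=[\omega_-,\omega_+]\supset[s_0-3d_*,s_0+3d_*]$ whose two closed end intervals of length $d_*$ miss $Z$. This is possible by Lemma \ref{limit}(a). Put $\Omega'=[\omega_--2d_*,\omega_++2d_*]$. For $je$ in a small fixed neighborhood of $[s_1,s_0]$, let
$$\ell_j=Y((j+1)e)-Y(je).$$

\begin{lem}\label{dist}
Let $je$ and $j'e$ lie in a small fixed neighborhood of $s_1$.
\begin{enumerate}
\item[(i)] If $j'$ is congruent to $j$, $j+1$ or $j+p$ modulo $q$, then $\ell_{j'}\asymp\ell_j$.
\item[(ii)] There is a constant $C_0\ge1$ such that, if $\sigma\in[je,(j+1)e]$, $i,k\in\Z$ and $s=\sigma+it+kd\in\Omega'$, then $D(s)+D(\bar s)\le C_0^{|k|+1}\ell_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_j$ and $\bar\alpha_j$ be the increments of $X(s)$ and $X(\bar s)$ over $[je,(j+1)e]$, divided by $\ell_j$. By convexity, these sequences are bounded and monotone. By (\ref{sl}) and (\ref{hv}),
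$$\ell_{j+t/e}\,(1-t\alpha_{j+t/e})=\ell_j(1-t\bar\alpha_j),\qquad \ell_{j+p}\,\alpha_{j+p}=\ell_j\bar\alpha_j,$$
where the second identity is used for $je$ near $s_1$, so that $|\alpha_{j+p}|\asymp|\bar\alpha_j|\asymp1$. This proves (i) for the residues $j$ and $j+p$.

Put $\rho_j=\log(\ell_{j+1}/\ell_j)$. A step by $\pm q$, or a step by $-p$ from near $s_0$ to near $s_1$, changes $\rho$ by at most a constant times the differences $|\alpha_{n+1}-\alpha_n|+|\bar\alpha_{n+1}-\bar\alpha_n|$ at the two indices $n$ involved. Since $p$ and $q$ are coprime, any two indices near $s_1$ are joined by a path of such steps that visits no index twice. By monotonicity, $\rho_j-\rho_{j'}=O(1)$. The sum of $q$ consecutive $\rho_j$ is $\log(\ell_{j+q}/\ell_j)=O(t)$. Hence $\rho_j=O(1)$, and (i) follows.

For (ii), let $I$ be a time interval of length $O(t)$, and let $|I|_y$ be the length of $Y(I)$. Away from $Z$ we have
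$$\operatorname{diam}P(I)\asymp\operatorname{diam}P(\bar I)\asymp|I|_y,\qquad |I+t|_y=(1+O(t))|I|_y,$$
the latter by (\ref{sl}). Where $X_*$ is away from $x_\pm$, the arcs $P(I)$ and $P(\overline{I-d})$ are Lipschitz graphs over the same $x$-interval, so
\begin{equation}\label{vert}
\operatorname{diam}P(I)\asymp\operatorname{diam}P(\overline{I-d}).
\end{equation}
Thus two moves change $|I|_y$ by a bounded factor. One is a shift by a multiple of $t$ within a compact part of a component of $\R\setminus Z$. The other is a shift by $\pm d$, made near any fixed time outside a discrete set. The components are longer than $d_*$, so the second move can be made either within a component or across a point of $Z$.

Start with $I=[\sigma-5e,\sigma+5e]$, for which $|I|_y\lesssim\ell_j$ by (i). Any translate $I+it+kd$ in a bounded range and away from $Z$ is reached in $O(|k|+1)$ moves. If a translate $I'$ is near $Z$, apply (\ref{vert}) to $I'$ and to $I'+d$, which is allowed by Lemma \ref{limit}(a),(b). This reduces the estimate to $I'\mp d$, which are away from $Z$.
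\end{proof}

Put $\Lambda=2C_0$. For $\sigma$ near $s_1$, define
$$W(\sigma)=\sum_{k\in\Z}\Lambda^{-|k|}\sum_{s\in(\sigma+t\Z+kd)\cap\Omega'}\big(w(s)+w(\bar s)\big).$$
Fix $k$, and let $j$ run over the residues modulo $q$. Then the intervals $[je,(j+1)e]+t\Z+kd$ cover the time axis once, so the corresponding sectors overlap boundedly. Since the total curvature is finite, Lemma \ref{dist}(ii) gives numbers $a_j$, depending on $j$ modulo $q$, with
\begin{equation}\label{W}
W(\sigma)\le a_j\ell_j\quad\text{for }\sigma\in[je,(j+1)e],\qquad\sum_{j\bmod q}a_j\lesssim1.
\end{equation}

We will compare the polygons for two nearby slopes. The next lemma says that, to first order, they can differ only by a shift of time.

\begin{lem}\label{lin}
For $k\in\Z$, let $\eta_k$ be Lipschitz on $\Omega$, and let $\xi_k$ be bounded and measurable on $[\omega_-,\omega_++d_*]$. Put $\Omega_1=[\omega_-+d_*,\omega_+]$. Suppose that, almost everywhere,
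\begin{align}
\eta_k'(s)=\xi_k(s)-\xi_{k+1}(s+d_*)&=\frac{Y_*''(s)}{Y_*'(s)}\,\eta_k(s)&&\text{on }\Omega,\label{L1}\\
\eta_k(s)-\eta_{k-1}(s-d_*)&=\frac{Y_*'(s)-Y_*'(s-d_*)}{X_*'(s)}\,\xi_k(s)&&\text{on }\Omega_1.\label{L2}
\end{align}
Then $\eta_k=bY_*'$ for all $k$, with one constant $b$.
\end{lem}

\begin{proof}
We drop the asterisks. By (\ref{L1}), $b_k=\eta_k/Y'$ is locally constant on $\Omega\setminus Z$. Put $\psi_k=X'\eta_k-Y'\xi_k$. By (\ref{L2}), and then by (\ref{L1}) and the identity $X'(s-d)-X'(s)=Y''(s-d)$,
\begin{equation}\label{psi}
\psi_k(s)=X'(s)\eta_{k-1}(s-d)-Y'(s-d)\xi_k(s)=\psi_{k-1}(s-d)
\end{equation}
a.e. on $\Omega_1$. Eliminating $\xi_k$, we get
$$X'(s)\big(b_k(s)-b_{k-1}(s-d)\big)=\psi_k(s)\Big(\frac1{Y'(s)}-\frac1{Y'(s-d)}\Big).$$
The coefficient in (\ref{L2}) is $\pm f'(X(s))$, which is non-zero a.e. So, almost everywhere, $b_k(s)=b_{k-1}(s-d)$ if and only if $\psi_k(s)=0$.

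The points $z$ and $z+d$, for $z\in Z\cap\Omega$, divide $\Omega_1$ into pieces, and $b_k(s)-b_{k-1}(s-d)$ is constant on each piece. Call a piece trivial if this constant is zero for all $k$. Since $f'(x_0)=0$, letting $s\to s_0$ in (\ref{L2}) shows that the piece containing $s_0$ is trivial. By (\ref{psi}), a piece is trivial if it overlaps a translate by $\pm d$ of a trivial piece. The translates of $(z,z+d)$ by $\pm d$ overlap its two neighbors. Hence all pieces are trivial.

Thus $b_k(s)=b_{k-1}(s-d)$. For $z\in Z\cap\Omega$ we have $z-d\notin Z$, so $b_k$ has no jump at $z$. Therefore all $b_k$ equal one constant.
\end{proof}

Let $\tilde t\in T$ be another slope, and mark all objects belonging to it by a tilde. To lighten the notation, its interpolants are written $\tilde X,\tilde Y$. Put
$$\lambda=\tilde t/t-1,\qquad\Theta=d_*Y_*'(s_0)>0.$$
We now compare the maps that go up by $i$ sloped chords and return by a vertical chord close to the longest one.

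\begin{lem}\label{comp}
For every $\varepsilon>0$ there are $r,t_1>0$ with the following property. To each $t\in T$ with $|t|<t_1$ one can assign numbers $\varepsilon_j\ge0$, depending on $j$ modulo $q$, with $\sum_{j\bmod q}\varepsilon_j\le\varepsilon$, such that
$$\big|\tilde Y(\tilde\sigma+i\tilde t-\tilde d)-\hat Y(\sigma+it-d)-\Theta\lambda\big|\le\varepsilon|\lambda|+\varepsilon_j\ell_j+\tilde\varepsilon_{j'}\tilde\ell_{j'}$$
whenever $|t|,|\tilde t|<t_1$, $i\in\Z$, $\hat Y(\sigma)=\tilde Y(\tilde\sigma)$, and $|\lambda|$, $|\sigma-s_1|$, $|\tilde\sigma-s_1|$, $|it-d|$ are less than $r$. Here $j=\lfloor\sigma/e\rfloor$ and $j'=\lfloor\tilde\sigma/\tilde e\rfloor$.
\end{lem}

\begin{proof}
{\it Step 1.} Consider any sequence of data with $t,\lambda\to0$, $\sigma,\tilde\sigma\to s_1$ and $\hat Y(\sigma)=\tilde Y(\tilde\sigma)$. To $(i,k)\in\Z^2$ attach the times $s=\sigma+it+kd$ and $\tilde s=\tilde\sigma+i\tilde t+k\tilde d$, and put
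$$\xi(i,k)=\tilde X(\tilde s)-\hat X(s),\qquad\eta(i,k)=\tilde Y(\tilde s)-\hat Y(s).$$
We call $k$ the row. By (\ref{sl}),
\begin{equation}\label{D1}
\eta(i+1,k)-\eta(i,k)=t\big(\xi(i+1,k)-\xi(i,k+1)\big)+\lambda t\big(\tilde X(\tilde s+\tilde t)-\tilde X(\tilde s+\tilde d)\big).
\end{equation}
Suppose that $s$ is bounded and $\tilde s-s\to0$ in the rows under consideration. Write ``err'' for a constant times the error terms of Lemma \ref{err} for the two polygons. Away from $Z$, that lemma gives
\begin{equation}\label{D2}
\xi(i,k)-\xi(i,k+1)=\pm g_1\,\eta(i,k)+O(\mathrm{err}),
\end{equation}
and where $X_*(s)$ is away from $x_\pm$,
\begin{equation}\label{D3}
\eta(i,k)-\eta(i,k-1)=\pm f_1\,\xi(i,k)+O(\mathrm{err}).
\end{equation}
Here $g_1$ and $f_1$ are difference quotients of $g$ and $f$ between points tending to $Y_*(s)$ and $X_*(s)$. They are locally bounded, and they converge to the derivatives wherever these exist. The two branches of $f^{-1}$ are Lipschitz away from $\max f$. So, where $X_*(s)$ is away from $x_0$,
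\begin{equation}\label{D4}
|\xi(i,k)|\lesssim|\eta(i,k)|+|\eta(i,k-1)|+\mathrm{err}.
\end{equation}

Let $A_k$ be the maximum of $|\eta(i,k)|$ over $s\in\Omega$. We claim that
\begin{equation}\label{D5}
|\xi(i,k)|\lesssim\max_{|k'-k|\le3}(A_{k'}+\mathrm{err}_{k'}),\qquad\omega_-\le s\le\omega_++d,
\end{equation}
where $\mathrm{err}_{k'}$ is the largest error in row $k'$ at the times involved. If $s\in[\omega_-+d,\omega_+]$ and $X_*(s)$ is away from $x_0$, this is (\ref{D4}). If $s$ is in that interval and $X_*(s)$ is near $x_0$, then by Lemma \ref{limit}(c) the times $s,s-d$ are away from $Z$, and $X_*(s\pm d)$ are away from $x_0$. So (\ref{D2}) takes us to the first case, at one of the times $s\pm d$. Finally, if $s$ is outside that interval, (\ref{D2}) moves it inside, because the end intervals of $\Omega$ miss $Z$.

{\it Step 2.} Put $E=|\lambda|+W(\sigma)+\tilde W(\tilde\sigma)$ and $M=\max_k\Lambda^{-|k|}A_k$. We show that $M=O(E)$. Otherwise $M>0$ and $E=o(M)$ along a subsequence. Let the maximum be attained at $k=k_0$, which may vary along the sequence.

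For $s\in\Omega'$ we have $\tilde s-s=k\delta+o(1)$ uniformly in $k$, where $\delta=\tilde d-d-\lambda d\to0$. We claim that $k_0\delta\to0$. If not, then along a subsequence there is a row $k$ between $0$ and $k_0$ such that $|k\delta|$ tends to a small positive number and $|k_0|-|k|\to\infty$. Looking at $s$ near $s_1$, we see that $A_k$ is bounded below. But $A_{k_0}\le y_+-y_-$, so this contradicts the choice of $k_0$.

Thus Step 1 applies to the rows $k_0+k$, for each fixed $k$. There $A_{k_0+k}\le\Lambda^{|k|}A_{k_0}$, while $\lambda$ and the errors are $O(\Lambda^{|k_0+k|}E)=o(A_{k_0})$. Divide $\xi$ and $\eta$ in these rows by $A_{k_0}$, and regard them as step functions of $s$. By (\ref{D5}) the first are bounded, and by (\ref{D1}) the second have increments $O(t)$. Along a subsequence they converge, weakly$^*$ and uniformly respectively, to functions $\xi_k$ and $\eta_k$ with $\max|\eta_0|=1$.

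In the limit, (\ref{D1})--(\ref{D3}) become (\ref{L1}) and (\ref{L2}). So $\eta_k=bY_*'$ for all $k$, with $b\ne0$. If $k_0$ is bounded, this contradicts $\eta(0,0)=0$, since $Y_*'(s_1)\ne0$. If $|k_0|\to\infty$, the adjacent row closer to $0$ gives $\max|\eta_{\pm1}|\le1/\Lambda$, again a contradiction. Hence $M=O(E)$. By (\ref{D5}), both $\xi$ and $\eta$ are $O(E)$ in every fixed row, at the times considered above.

{\it Step 3.} Sum (\ref{D1}) along row $0$, from the time $\sigma$ to a time $s$ that is at most $s_0+o(1)$. The terms $t(\xi(i+1,0)-\xi(i,0))$ telescope to $O(tE)$. To the remaining terms apply (\ref{D2}). By the definition of $W$, the errors contribute $O(tE)$ in total. Therefore any subsequential limits $\eta_\infty$ of $\eta(\cdot,0)/E$ and $\lambda_\infty$ of $\lambda/E$ satisfy
$$\eta_\infty'=g'(Y_*)\eta_\infty+\lambda_\infty Y_*',\qquad\eta_\infty(s_1)=0.$$
(If $E=0$, all these terms vanish.) So $\eta_\infty(s)=\lambda_\infty(s-s_1)Y_*'(s)$.

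If $it-d\to0$, this gives $\eta(i,0)=\Theta\lambda+o(E)$. In (\ref{D3}) we then have $f_1\to f'(x_0)=0$. Hence, with $s=\sigma+it$,
\begin{equation}\label{fin}
\eta(i,-1)=\Theta\lambda+o(E)+O\big(w(s)+w(\overline{s-d})\big)+(\text{the same term for }\tilde t).
\end{equation}

{\it Step 4.} Since the sequence was arbitrary, the term $o(E)$ is at most any prescribed multiple of $E$ once $r$ and $t_1$ are small. It is then controlled by (\ref{W}).

By Lemma \ref{dist}(ii), the next term is $O(a_j'\ell_j)$. Here $a'_j$ is the maximum of $\kappa(s)+\kappa(\overline{s-d})$ over those $s$ within $O(r)$ of $s_0$ for which $\lfloor s/e\rfloor\equiv j$ modulo $q$. The sum of the $a_j'$ over all residues is at most a constant times the curvature of $\partial K_t$ and $\partial K_t'$ in $O(r)$-neighborhoods of the ends of the longest vertical chord of $K_*$. There are no corners at these ends. So the sum is as small as we wish if first $r$, and then $t_1$, is small. The term for $\tilde t$ is treated in the same way.
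\end{proof}

To each $t\in T$ we attach the scale
$$L=L(t)=\Big(\sum_j\frac1{\ell_j}\Big)^{-1},$$
where the sum is over $q$ consecutive indices starting with $\lfloor s_1/e\rfloor$. Clearly $0<L\lesssim|t|$.

\begin{lem}\label{rot}
There is a constant $c>0$ such that the following holds if $\varepsilon$ is small and then $t,\tilde t,\lambda$ are small. Let $\mu-\tilde\mu=\Theta\lambda$, $\Theta|\lambda|\le|\mu|\le cL$ and $|\tilde\mu|\le c\tilde L$. Then
\begin{equation}\label{RR}
(\operatorname{sgn}t)(R-\tilde R)=\frac1{q^2}\Big(\frac{\theta\mu}L+O(\varepsilon)\Big)-\frac1{\tilde q^2}\Big(\frac{\tilde\theta\tilde\mu}{\tilde L}+O(\varepsilon)\Big)
\end{equation}
for some positive $\theta,\tilde\theta\asymp1$. The implied constants do not depend on $\varepsilon$.
\end{lem}

\begin{proof}
We construct one sequence of levels $y_n=\hat Y(\sigma_n)=\tilde Y(\tilde\sigma_n)$ that is an approximate orbit for both polygons. Start with $\sigma_0=s_1$. Given $y_n$, choose $i_n\in\Z$ with $|\sigma_n+i_nt-d-s_1|\le|t|$, and put $j_n=\lfloor\sigma_n/e\rfloor$, $j_n'=\lfloor\tilde\sigma_n/\tilde e\rfloor$. By Lemma \ref{comp}, we can choose
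$$y_{n+1}=\hat Y(\sigma_n+i_nt-d)+\nu_n=\tilde Y(\tilde\sigma_n+i_n\tilde t-\tilde d)+\tilde\nu_n$$
with
$$|\nu_n-\mu|\le\tfrac12|\mu|+\varepsilon_{j_n}\ell_{j_n},\qquad|\tilde\nu_n-\tilde\mu|\le\tilde\varepsilon_{j_n'}\tilde\ell_{j_n'}.$$
All $y_n$ equal $Y_*(s_1)+o(1)$, so the lemma applies at every step.

Write $\sigma_{n+1}=\sigma_n+i_nt-d+e\Delta_n$. If $c$ and $\varepsilon$ are small, Lemma \ref{dist}(i) gives $|\Delta_n|<1$, and more precisely
$$\Delta_n=\theta_n\mu/\ell_{j_n}+O(\varepsilon_{j_n}),\qquad\theta_n\asymp1.$$
Consider $q$ consecutive steps, starting at $n$. As long as the accumulated sum of the $|\Delta|$'s is less than $1$, the index $j_{n+m}$ is within $1$ of $j_n-mp$ modulo $q$. The numbers $j_n-mp$, $0\le m<q$, run over all residues, so no residue occurs more than three times among the $j_{n+m}$. The accumulated sum is therefore $O(c+\varepsilon)$, and by induction it stays below $1$. Using Lemma \ref{dist}(i) again, we obtain
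$$\sum_{m=0}^{q-1}\Delta_{n+m}=\theta_n'\mu/L+O(\varepsilon),\qquad\theta'_n\asymp1.$$

Let $\bar\imath$ be a limit point of the averages of the $i_n$. Since $\sigma_n$ is bounded, averaging gives $\bar\imath\,t-d+(e/q)(\theta\mu/L+O(\varepsilon))=0$. That is,
$$(\operatorname{sgn}t)(R-\bar\imath)=q^{-2}(\theta\mu/L+O(\varepsilon)).$$
The same argument applies to $\tilde\sigma_n$, with the same $\bar\imath$. Subtracting, we get (\ref{RR}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
Fix an integer $m\ge6$. We will choose a large $N$, then a small $\varepsilon$, and then a small $\tau>0$. Let
$$I_0=[\tau,\tau+\tau^{3/2}],\qquad\rho_n=\tau^{1/2}m^{-n}.$$
We apply the preceding lemmas separately to positive bad slopes of the first kind and, after reflection, to those of the second kind. A kind that does not accumulate at $0$ misses $I_0$ and can be ignored. Since $0<L(t)\lesssim\tau$, every bad $t\in I_0$ has a {\it rank} $n\ge0$ defined by
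$$N\rho_n<L(t)\le mN\rho_n.$$

{\it Step 1.} We claim that if $t,\tilde t\in I_0$ have the same kind and the same rank $n$, and $|t-\tilde t|\le\tau\rho_n$, then $|t-\tilde t|<\tau\rho_n/m$.

We may assume that $q\le\tilde q$. Note that $|\lambda|\le\rho_n$. First apply Lemma \ref{rot} with $\tilde\mu=\pm cN\rho_n/2$. For large $N$ its hypotheses hold, $\mu$ has the sign of $\tilde\mu$, and $|\mu|/L\ge c/(4m)$. Choose this sign opposite to that of the left side of (\ref{RR}), or arbitrarily if that side is zero. For small $\varepsilon$ we get $1/(mq^2)\lesssim1/\tilde q^2$. So $\tilde q\le C_mq$, where $C_m$ does not depend on $N$ or $\varepsilon$.

Now apply Lemma \ref{rot} with $\tilde\mu=0$ and $\mu=\Theta\lambda$. If $N$ is large and $\varepsilon$ is small, then
$$|R-\tilde R|=O\Big(\frac{1/N+\varepsilon}{q^2}\Big)<\frac1{q\tilde q}.$$
Hence $R=\tilde R$. Then (\ref{RR}) gives $|\lambda|\lesssim\varepsilon L\le\varepsilon mN\rho_n$. The claim follows if $\varepsilon$ is small in terms of $m$ and $N$.

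{\it Step 2.} Let $I\subset I_0$ be a closed interval of length $\tau\rho_n$, and divide it into $m$ equal closed subintervals. By Step 1, the bad slopes in $I$ of rank $n$ and of one kind meet at most two of them. So we can keep $m-4$ subintervals that contain no bad slope of rank $n$.

Start with $I_0$ and do this for $n=0,1,2,\dots$. The resulting Cantor set contains no bad slopes, and its Hausdorff dimension is $\log(m-4)/\log m$. Since $\tau$ can be arbitrarily small and $m$ arbitrarily large, the theorem follows.
\end{proof}

\begin{rem}
Theorem \ref{good} also strengthens Giering's theorem: two of the three directions that distinguish a given body from all others can be prescribed arbitrarily.
\end{rem}

\begin{rem}
We do not know whether three X-rays successively determine convex bodies in $\R^n$ for $n\ge3$. Our argument applies to each planar slice, but the required smallness of $t$ depends on the slice.
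\end{rem}

\begin{thebibliography}{99}

\bibitem{D} A.~Denjoy, {\it Sur les courbes d\'efinies par les \'equations diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. {\bf 11} (1932), 333--375.

\bibitem{ES} H.~Edelsbrunner and S.~S.~Skiena, {\it Probing convex polygons with X-rays}, SIAM J. Comput. {\bf 17} (1988), 870--882.

\bibitem{F} K.~J.~Falconer, {\it X-ray problems for point sources}, Proc. London Math. Soc. (3) {\bf 46} (1983), 241--262.

\bibitem{Ga1} R.~J.~Gardner, {\it Symmetrals and X-rays of planar convex bodies}, Arch. Math. {\bf 41} (1983), 183--189.

\bibitem{Ga} R.~J.~Gardner, {\it Geometric Tomography}, 2nd ed., Cambridge University Press, 2006.

\bibitem{GG} R.~J.~Gardner and P.~Gritzmann, {\it Successive determination and verification of polytopes by their X-rays}, J. London Math. Soc. (2) {\bf 50} (1994), 375--391.

\bibitem{GM} R.~J.~Gardner and P.~McMullen, {\it On Hammer's X-ray problem}, J. London Math. Soc. (2) {\bf 21} (1980), 171--175.

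\bibitem{Gi} O.~Giering, {\it Bestimmung von Eibereichen und Eik\"orpern durch Steiner-Symmetrisierungen}, Sitzungsber. Bayer. Akad. Wiss., Math.-Nat. Kl. (1962), 225--253.

\bibitem{H} P.~C.~Hammer, {\it Problem 2}, in: Convexity, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 498--499.

\bibitem{S} W.~M.~Schmidt, {\it On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. {\bf 123} (1966), 178--199.

\bibitem{YZ} V.~Yaskin and N.~Zhang, {\it Non-central sections of convex bodies}, arXiv:1509.08174.

\end{thebibliography}

\end{document}
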